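\documentclass{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ff}[2]{#1^{\downarrow #2}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\title{Large-degree asymptotics of typical symmetric-group characters\\ on long permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kerov's central limit theorem describes the value of a Plancherel-random irreducible character of $S_n$ on a fixed permutation. We find the limit law when the permutation consists of $m$ disjoint $k$-cycles and $m\to\infty$ at any rate up to a small constant multiple of $n$. Kerov's Hermite law persists exactly while $m=o(\sqrt n)$. On the scale $\sqrt n$ it acquires an explicit log-normal factor, and beyond that scale the logarithm of the character is asymptotically Gaussian. When $m$ is proportional to $n$, a typical character value is nonzero, has a fair random sign, and is exponentially smaller than its root mean square.
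\end{abstract}
\maketitle

\section{Introduction}

The irreducible characters $\chi^\lambda$ of the symmetric group $S_n$ are indexed by Young diagrams $\lambda$ with $n$ boxes, and these diagrams carry the Plancherel measure
\begin{equation}
\mathbb{P}(\lambda):=\frac{(\dim\lambda)^2}{n!}.
\end{equation}
Fix an integer $k\ge2$, and let $\mathcal{C}\subset S_n$ be the conjugacy class of products of $m\ge1$ disjoint $k$-cycles. With $\ff{n}{s}:=n(n-1)\cdots(n-s+1)$ and $\widehat\chi^\lambda:=\chi^\lambda/\dim\lambda$, define
\begin{equation}
W=W_{n,m}(\lambda):=\sqrt{|\mathcal{C}|}\,\widehat\chi^\lambda(\mathcal{C}),\qquad |\mathcal{C}|=\frac{\ff{n}{km}}{k^m\,m!}.
\end{equation}
Then $\sqrt{|\mathcal{C}|}\,W$ has the law of a uniformly chosen eigenvalue of the Cayley graph of $S_n$ generated by $\mathcal{C}$. Orthogonality of characters gives $\E W=0$ and $\E W^2=1$. Kerov's central limit theorem \cite{Kerov-CLT}, in the form proved by Hora \cite{Hora} and by Ivanov and Olshanski \cite{IO}, states that for \emph{fixed} $m$,
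\begin{equation}\label{eq:hermite}
W_{n,m}\Longrightarrow\frac{\mathrm{He}_m(\xi)}{\sqrt{m!}},\qquad n\to\infty.
\end{equation}
Here $\mathrm{He}_m$ is the monic Hermite polynomial and $\xi$ is a standard Gaussian variable.

Biane \cite{Biane} found the leading term of the character on a fixed permutation for every balanced diagram (one with $\mathcal{O}(\sqrt n)$ rows and columns), and \'Sniady \cite{Sniady} extended the Gaussian fluctuation theory to many other measures. For long permutations the literature has concentrated on upper bounds. These include the estimates of Rattan and \'Sniady \cite{RS}, F\'eray and \'Sniady \cite{FS}, Larsen and Shalev \cite{LS}, and Olesker-Taylor, Teyssier, and Th\'evenin \cite{OTT}. Recently Teyssier \cite{Teyssier} obtained the bound $|\widehat\chi^\lambda(\pi)|\le(C/\sqrt n)^{|\pi|}$ for balanced diagrams that Moore and Russell had conjectured; here $|\pi|$ is the transposition length. For $m$ proportional to $n$ this gives $|W|\le e^{\mathcal{O}(n)}$, while the second moment shows only that $W$ is tight. Neither fact decides whether a typical value of $W$ is of order one, exponentially small, or zero.

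Among the open problems listed in \cite[\S1.7]{RS} are the following two. Are there much better estimates for diagrams close to the typical Plancherel shape? Do the leading-order formulae known for short permutations remain true for long ones (the expected answer being no), and if not, how do they change? In this paper we answer both questions for typical diagrams and the classes $\mathcal{C}$, by finding the limit law of $W_{n,m}$ whenever $m\to\infty$ with $m\le\varepsilon n$.

\begin{remark}
The constant $\varepsilon>0$ depends only on $k$. It is small, and we make no attempt to optimize it. We do not treat $m>\varepsilon n$, nor classes containing many cycles of several different lengths. Throughout, $C$ and $c$ denote positive constants that depend only on $k$ and may change from line to line.
\end{remark}

\subsection{A Hermite-type ansatz}
The following formal computation is not used in the proofs, but it predicts the results. Up to normalization, $W_{n,m}$ is the coefficient of $y^m$ in a polynomial whose logarithm begins
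\begin{equation}
\xi y-\frac12\Big(1+\frac{Y}{\sqrt n}\Big)y^2+\cdots,
\end{equation}
where $\xi$ and $Y$ are asymptotically Gaussian. Dropping $Y$ and all higher terms gives the generating function of the Hermite polynomials, and hence \eqref{eq:hermite}. For large $m$,
\begin{equation}\label{eq:PR}
\frac{\mathrm{He}_m(\xi)}{\sqrt{m!}}\approx\Big(\frac{2}{\pi m}\Big)^{1/4}e^{\xi^2/4}\cos\Big(\sqrt m\,\xi-\frac{m\pi}{2}\Big).
\end{equation}
Restoring $Y$ multiplies the amplitude by $(1+Y/\sqrt n)^{m/2}$, so a new random factor should appear at $m\asymp\sqrt n$. For $m\asymp n$ the relevant saddle points lie at $|y|\asymp\sqrt n$, where every omitted term matters.

Two things stand in the way of a proof. First, termwise estimates control only the first $\mathcal{O}(\sqrt n)$ coefficients of the logarithm. Second, the cosine could be extremely small. Its argument fluctuates on the scale $\sqrt m$, so a central limit theorem does not rule this out.

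\subsection{Summary of Main Results}
Set $\alpha:=m/n$ and
\begin{equation}\label{eq:b}
b^2:=\begin{cases}\frac14k^2(k^2-1),&k\text{ even},\\[2pt] \frac14k^2(k^2-k-1),&k\text{ odd},\end{cases}
\end{equation}
so that $b^2=3$ for involutions. The precise statements are Theorem~\ref{thm:main} and Corollary~\ref{cor:det} in \S\ref{sec:laws}.

\subsubsection{Behavior for $m=\mathcal{O}(\sqrt n)$}
\begin{itemize}
\item If $m\to\infty$ and $m/\sqrt n\to t<\infty$, then $(\pi m/2)^{1/4}W$ converges in law to
\[
\exp\big(\tfrac14\xi^2+bt\eta-b^2t^2\big)\cos\Theta,
\]
where $\xi$ and $\eta$ are standard Gaussians, $\Theta$ is a uniform angle, and all three are independent. This agrees with the prediction \eqref{eq:PR} of Kerov's law if and only if $t=0$.
\end{itemize}

\subsubsection{Behavior for $\sqrt n\ll m\le\varepsilon n$}
\begin{itemize}
\item With probability tending to one, $W\ne0$. Its sign is asymptotically a fair coin, independent of its magnitude.
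\item The variable $\log|W|$ is asymptotically Gaussian with center $-nI(\alpha)-\frac14\log m$ and variance $ns(\alpha)^2$. The functions $I$ and $s^2$ are defined in \eqref{eq:Is}, and both equal $b^2\alpha^2+\mathcal{O}(\alpha^3)$.
\item For $m\asymp n$, the bound $|W|\le e^{-nI(\alpha)+o(n)}$ holds along every sequence of diagrams with at most $3\sqrt n$ rows and columns that approaches the typical shape. By the previous item the exponent is optimal.
\end{itemize}

We remove the first obstacle in \S\ref{sec:fixed}, by inverting the Jacobi--Trudi matrix approximately and then exactly. This is the parametrix and small-norm strategy familiar from the work of Deift and Zhou \cite{DZ}. Deducing a uniform expansion from the absence of zeros follows the approach to unitary matrix integrals of Goulden, Guay-Paquet, and Novak \cite{GGN,Novak}. We remove the second obstacle in \S\ref{sec:phase}, using the exchangeable pair of diagrams that Fulman \cite{Fulman} employed for Stein's method.

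\section{The generating function}\label{sec:gen}

For a partition $\mu$, let $\Ch_\mu(\lambda)$ be $\ff{n}{|\mu|}$ times the value of $\widehat\chi^\lambda$ on the class $\mu\cup1^{n-|\mu|}$, and let it be zero if $|\mu|>n$. If $\mu$ and $\mu'$ have no part equal to $1$, orthogonality of characters reads
\begin{equation}\label{eq:orth}
\E[\Ch_\mu\Ch_{\mu'}]=\delta_{\mu\mu'}\,z_\mu\,\ff{n}{|\mu|},
\end{equation}
where $z_\mu$ is the order of the centralizer of $\mu$ in $S_{|\mu|}$. Define $\kappa_j=\kappa_j(\lambda)$ by
\begin{equation}\label{eq:kappa}
\sum_{m\ge0}\Ch_{k^m}\frac{y^m}{m!}=\exp\sum_{j\ge1}\kappa_j\frac{y^j}{j!}.
\end{equation}
Substituting $y=x/\sqrt{kn^{k-1}}$ turns the left-hand side into a real polynomial $Z_\lambda(x)$, with
\begin{equation}
Z_\lambda=e^{nF_\lambda},\qquad F_\lambda(x):=\sum_{j\ge1}f_j(\lambda)x^j,\qquad f_j:=\frac{\kappa_j}{j!\,n\,(kn^{k-1})^{j/2}}.
\end{equation}
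The variable of interest is recovered from
\begin{equation}\label{eq:extract}
W=\Big(\frac{m!\,n^{(k-1)m}}{\ff{n}{km}}\Big)^{1/2}[x^m]Z_\lambda(x).
\end{equation}
We will use four known results.

\subsubsection*{Stanley's formula \cite[Theorem 2]{FS}}
If $\pi\in S_\ell$ has cycle type $\mu$, then
\begin{equation}\label{eq:stanley}
\Ch_\mu(\lambda)=\sum_{\sigma_1\sigma_2=\pi}\operatorname{sgn}(\sigma_1)N^\lambda(\sigma_1,\sigma_2).
\end{equation}
Here $N^\lambda$ counts the assignments of a column to each cycle of $\sigma_1$ and a row to each cycle of $\sigma_2$ such that any two intersecting cycles determine a box of $\lambda$. The formula also holds for $\ell>n$, since both sides then vanish by \cite[Lemma 6]{FS}.

The summand is multiplicative over the orbits of $\langle\sigma_1,\sigma_2\rangle$. Hence $\kappa_j$ is given by the same sum for $\mu=k^j$, restricted to transitive pairs. A transitive pair has a \emph{genus} $g\ge0$, defined by the condition that the total number of cycles of $\sigma_1$ and $\sigma_2$ is
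\begin{equation}
V=\ell-j+2-2g,\qquad\ell=kj.
\end{equation}
We show in Appendix~\ref{app} that the number $N_{j,g}$ of transitive factorizations of $\pi$ of genus $g$ satisfies
\begin{equation}\label{eq:count}
N_{j,g}\le\frac{j!}{\ell}\,162^\ell(2g)^{2g},\qquad N_{j,g}=0\ \text{ unless }\ 2g<\ell.
\end{equation}

\subsubsection*{Transition measures \cite{Kerov-trans,Kerov-aniso}}
Add a box to $\lambda$, choosing the new diagram $\lambda^+$ with probability $\dim\lambda^+/((n+1)\dim\lambda)$. The content of this box has a law, the \emph{transition measure}, with Cauchy transform
\begin{equation}\label{eq:cauchy}
G_\lambda(z)=\frac1z\prod_{\square\in\lambda}\frac{(z-c(\square))^2}{(z-c(\square))^2-1}.
\end{equation}
If instead a box is removed, and $\lambda^-$ is chosen with probability $\dim\lambda^-/\dim\lambda$, then the law of its content has Cauchy transform $(z-1/G_\lambda(z))/n$.

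Let $R_l$ be the free cumulants of the transition measure, so that $R_1=0$ and $R_2=n$. By \cite[Theorem 9]{FS}, $R_{l+1}$ is the genus-zero part of \eqref{eq:stanley} for an $l$-cycle. Give $R_l$ the weight $l$ and $T_i:=\sum_\square c(\square)^i$ the weight $i+2$. Expanding the logarithm of \eqref{eq:cauchy} shows that each $R_l$ is a polynomial of weight at most $l$ in the $T_i$, and conversely.

\subsubsection*{Kerov polynomials \cite{DFS}}
The function $(-1)^{j-1}\kappa_j$ is a polynomial in $R_2,R_3,\dots$. The coefficient of $\prod R_i^{s_i}$ counts a certain subset of the triples $(\sigma_1,\sigma_2,q)$ in which $\sigma_1\sigma_2=\pi$ is a transitive factorization with $V=\sum is_i$, and $q$ colors the cycles of $\sigma_2$ using the color $i$ exactly $s_i$ times. In particular only the weights $\ell-j+2-2g$ occur, and the coefficients of weight $V$ have sum at most $2^VN_{j,g}$.

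\subsubsection*{Kerov's central limit theorem \cite{IO}}
The variables
\begin{equation}
\xi_{n,l}:=\Ch_l/\sqrt{l\,n^l},\qquad l\ge2,
\end{equation}
converge jointly, in law and with all moments, to independent standard Gaussians $\xi_l$.

\section{Analysis for a fixed diagram}\label{sec:fixed}

Let $\mathcal{Y}_D$ be the set of diagrams with at most $D$ rows and at most $D$ columns, and put
\begin{equation}
A_j(\lambda):=D^{(1-k)j}\kappa_j(\lambda)/j!.
\end{equation}
In this section we bound $A_j$ on $\mathcal{Y}_D$ for all $j$.

\subsection{Coefficients of low order}
\begin{proposition}\label{prop:low}
Let $\lambda,\lambda^*\in\mathcal{Y}_D$ differ in $d$ boxes. If $\ell=kj\le D$, then
\begin{equation}\label{eq:diff}
|A_j(\lambda^*)-A_j(\lambda)|\le324^\ell\,d.
\end{equation}
Also, for $1\le l\le D$,
\begin{equation}\label{eq:R}
|R_{l+1}|\le4^lD^{l+1}\qquad\text{and}\qquad|\Ch_l-R_{l+1}|\le648^lD^{l-1}.
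\end{equation}
\end{proposition}
\begin{proof}
Consider an assignment counted by exactly one of $N^\lambda$ and $N^{\lambda^*}$. For one of the $\ell$ points, the two cycles through that point are sent to the column and the row of one of the $d$ boxes. Thus $|N^{\lambda^*}-N^\lambda|\le\ell dD^{V-2}$. By \eqref{eq:count}, the left-hand side of \eqref{eq:diff} is at most
\[
162^\ell d\sum_{2g<\ell}(2g/D)^{2g}\le162^\ell\ell d.
\]
For \eqref{eq:R} we use $N^\lambda\le D^V$. An $l$-cycle has at most $4^l$ factorizations of genus zero. By \eqref{eq:count} for a single $l$-cycle, the other genera contribute at most $162^ll^2D^{l-1}$.
\end{proof}

\subsection{The parametrix}
Define polynomials $h_i(\zeta)$ by $\sum_ih_iz^i=\exp(Dz+D\zeta z^k)$. For $\lambda\in\mathcal{Y}_D$ consider the $D\times D$ matrices
\begin{equation}
\mathbf{M}(\zeta):=[h_{\lambda_a-a+b}]_{a,b},\qquad\mathbf{U}(\zeta):=[h_{b-a}]_{a,b},
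\end{equation}
and let $S_\lambda:=\det\mathbf{M}$. By the Jacobi--Trudi identity \cite{Macdonald}, $S_\lambda$ is the Schur function evaluated at the power sums $p_1=D$ and $p_k=kD\zeta$, all others being zero. The Frobenius formula therefore gives
\begin{equation}\label{eq:frob}
\frac{S_\lambda(\zeta)}{S_\lambda(0)}=\sum_m\Ch_{k^m}\frac{(D^{1-k}\zeta)^m}{m!}=\exp\sum_jA_j(\lambda)\zeta^j.
\end{equation}
With $l_a:=\lambda_a+D-a\in[0,2D)$, we also have
\begin{equation}\label{eq:S0}
S_\lambda(0)=D^{|\lambda|}\frac{\prod_{a<b}(l_a-l_b)}{\prod_al_a!}=\prod_{\square\in\lambda}\frac{D}{\mathrm{hook}(\square)}\ge2^{-D^2}.
\end{equation}

The matrix $\mathbf{K}:=\mathbf{U}\mathbf{M}^{-1}$ is holomorphic near $\zeta=0$. By Cramer's rule, each entry $K_{ab}$ is either zero or $\pm S_{\lambda^*}/S_\lambda$, where $\lambda^*$ is obtained by replacing $l_b$ with $u:=D-a$. This diagram lies in $\mathcal{Y}_D$, and it differs from $\lambda$ by a rim hook of fewer than $2D$ boxes.

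We estimate these entries first at $\zeta=0$. Since $\prod_{i\ne b}|l_b-l_i|\ge(b-1)!(D-b)!\ge(D/2)^{D-1}e^{-D}$, formula \eqref{eq:S0} gives
\begin{equation}\label{eq:ratio}
\frac{S_{\lambda^*}(0)}{S_\lambda(0)}=\frac{D^u}{u!}\cdot\frac{l_b!}{D^{l_b}}\cdot\prod_{i\ne b}\frac{|u-l_i|}{|l_b-l_i|}\le e^D\cdot4^D\cdot4^De^D\le e^{5D}.
\end{equation}

Our parametrix $\dot{\mathbf{K}}$ is the Taylor polynomial of $\mathbf{K}$ of degree $J:=\lfloor D/k\rfloor$. By \eqref{eq:frob} it involves only the differences $A_j(\lambda^*)-A_j(\lambda)$ with $j\le J$. Put $r:=648^{-k}$. Then \eqref{eq:diff} gives
\[
\sum_{j\le J}|A_j(\lambda^*)-A_j(\lambda)|r^j\le2D\sum_{j\ge1}2^{-kj}\le D.
\]
Majorizing the exponential series and using \eqref{eq:ratio}, we conclude that
\begin{equation}\label{eq:Kdot}
|\dot K_{ab}(\zeta)|\le e^{6D},\qquad|\zeta|\le r.
\end{equation}

\subsection{Error analysis}
\begin{proposition}\label{prop:all}
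For all $D\ge1$, $\lambda\in\mathcal{Y}_D$, and $j\ge1$, we have $|A_j(\lambda)|\le C^jD^2$.
\end{proposition}
\begin{proof}
The matrix $\mathbf{U}^{-1}$ is the triangular Toeplitz matrix formed from the coefficients of $\exp(-Dz-D\zeta z^k)$. Cauchy's estimate on $|z|=1$ bounds all entries of $\mathbf{U}^{-1}$ and $\mathbf{M}$ by $e^{2D}$ when $|\zeta|\le r$. The error matrix
\begin{equation}
\mathbf{E}:=\mathbf{U}^{-1}\dot{\mathbf{K}}\mathbf{M}-\mathbb{I}
\end{equation}
is a polynomial in $\zeta$ that vanishes to order at least $J+1$ at the origin. The operator norm of a $D\times D$ matrix is at most $e^D$ times its largest entry, so \eqref{eq:Kdot} gives $\|\mathbf{E}\|\le e^{14D}$ for $|\zeta|\le r$. Since $k(J+1)>D$, the Schwarz lemma yields
\begin{equation}
\|\mathbf{E}(\zeta)\|\le e^{14D}(|\zeta|/r)^{J+1}<1,\qquad|\zeta|\le r_0:=re^{-14k}.
\end{equation}
Hence $\mathbf{M}$ is invertible on this disk, and $\sum_jA_j\zeta^j$ is holomorphic there.

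Now $|S_\lambda|\le D!\,e^{2D^2}\le e^{3D^2}$. By \eqref{eq:frob} and \eqref{eq:S0}, the real part of $\sum_jA_j\zeta^j$ is therefore at most $4D^2$. The Borel--Carath\'eodory inequality gives $|A_j|\le8D^2r_0^{-j}$.
\end{proof}

\section{Analysis for a random diagram}

From now on $\lambda$ has the Plancherel distribution, $D:=\lceil3\sqrt n\rceil$, and $\mathcal{B}_n$ is the event $\lambda\in\mathcal{Y}_D$. Counting monotone subsequences in the Robinson--Schensted correspondence gives
\begin{equation}\label{eq:B}
\mathbb{P}(\mathcal{B}_n^c)\le\frac{2}{D!}\binom nD\le2(e^2/9)^D\le2e^{-c\sqrt n}.
\end{equation}
Let $\lambda,\lambda'\in\mathcal{Y}_D$ both have $n$ boxes and differ by moving one box. Then, for all $j\ge1$,
\begin{equation}\label{eq:fj}
|f_j(\lambda)|\le C^j\qquad\text{and}\qquad n|f_j(\lambda')-f_j(\lambda)|\le C^j.
\end{equation}
The first bound is Proposition~\ref{prop:all}. The second is \eqref{eq:diff} if $kj\le D$. If $kj>D$ it follows from the first, because then $n\le(kj)^2$.

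\subsection{Fluctuations of $F_\lambda$}
Put $r_l:=R_l/n^{l/2}$, so that $r_2=1$. Splitting the Kerov polynomial by weight gives
\begin{equation}\label{eq:P}
f_j=\sum_{2g<kj}n^{-g}P_{j,g}(r_2,r_3,\dots).
\end{equation}
Here $P_{j,g}$ does not depend on $n$ and is homogeneous of weight $(k-1)j+2-2g$. By \eqref{eq:count}, the absolute values of its coefficients sum to at most $C^j(2g)^{2g}$. We define
\begin{equation}\label{eq:F}
a_j:=P_{j,0}(1,0,0,\dots),\qquad F(x):=\sum_{j\ge1}a_jx^j.
\end{equation}
Thus $a_1=0$ and $|a_j|\le C^j$, and each $a_j$ is, up to an explicit factor, a number of planar maps. Let
\[
\Gamma_n:=\sqrt n\,(F_\lambda-F)\ \text{ on }\mathcal{B}_n,\qquad\Gamma_n:=0\ \text{ otherwise}.
\]

\begin{proposition}\label{prop:clt}
There is $\rho>0$ such that $\Gamma_n$ converges in law, in the uniform norm on $|x|\le\rho$ and jointly with the $\xi_{n,l}$, to a Gaussian function $\Gamma(x)=\sum_{j\ge1}\gamma_jx^j$. Each $\gamma_j$ is a finite real linear combination of the $\xi_l$, and $\gamma_1=\xi_k$. Moreover $\E f_j\to a_j$ for each $j$.
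\end{proposition}
\begin{proof}
Invert the Kerov polynomials of single cycles. This expresses $r_{l+1}$ as $\sqrt{l/n}\,\xi_{n,l}$ plus $n^{-1}$ times a polynomial in $n^{-1/2}$ and the variables $n^{-1/2}\xi_{n,i}$. Substitute into \eqref{eq:P} and apply Kerov's theorem. We find that $\E f_j\to a_j$, and that any finite set of coefficients of $\Gamma_n$ converges in the manner stated.

It remains to prove the uniform bound
\begin{equation}\label{eq:tight}
\E\big[\mathbf{1}_{\mathcal{B}_n}\sqrt n\,|f_j-a_j|\big]\le C^j,
\end{equation}
which makes the tail of the series uniformly small on a small disk. If $kj>D$, then $\sqrt n\le kj$, and \eqref{eq:tight} follows from \eqref{eq:fj}.

Suppose $kj\le D$. On $\mathcal{B}_n$ we have $|r_l|\le C^l$ for $l\le kj+1$, by \eqref{eq:R}. For $1\le g<kj/2$ we also have $n^{-g}(2g)^{2g}\le16^{g-1}(kj)^2/n$. So the terms of positive genus in \eqref{eq:P} contribute at most $C^j/n$, and
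\[
|f_j-a_j|\le C^j\Big(\frac1n+\sum_{l=2}^{kj}|r_{l+1}|\Big)\qquad\text{on }\mathcal{B}_n.
\]
Finally, \eqref{eq:R} and \eqref{eq:orth} give $\E[\mathbf{1}_{\mathcal{B}_n}|r_{l+1}|]\le\sqrt{l/n}+C^l/n$. This proves \eqref{eq:tight}.
\end{proof}

\subsection{The first four coefficients}
\begin{proposition}\label{prop:coef}
We have
\begin{equation}
a_2=-\frac12,\qquad\gamma_2=-\frac k2\sum_{l=3,5,\dots,2k-1}\sqrt l\,\xi_l.
\end{equation}
With $\tau:=\E[\gamma_1\gamma_2]$ and $b$ as in \eqref{eq:b}, we also have
\begin{equation}\label{eq:a34}
\E\gamma_2^2-\tau^2=b^2,\qquad a_3=-\frac23\tau,\qquad a_4=-\E\gamma_2^2-\frac{k^2}4.
\end{equation}
\end{proposition}
\begin{proof}
The number $\Ch_k(\lambda)$ is the scalar by which $\sum(i_1\,i_2\cdots i_k)$ acts in the representation $\lambda$, the sum being over all $k$-tuples of distinct points. Hence $-\kappa_2=\Ch_k^2-\Ch_{k,k}$ is a sum over the nonempty partial matchings between the positions of two $k$-tuples.

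Suppose that $p$ positions are matched, and that the product of the two cycles fixes $f$ of its $2k-p$ points. The corresponding term is $\ff{(n-|\mu|)}{f}\Ch_\mu$, where $|\mu|=2k-p-f$. By \eqref{eq:orth} its $L^2$ norm is $\mathcal{O}(n^{k-(p-f)/2})$. Each fixed point comes from an edge that the two cycles traverse in opposite directions. Therefore:
\begin{itemize}
\item $p=f$ exactly when the cycles are mutually inverse, which happens for $k$ matchings;
\item $p-f=1$ exactly when the cycles meet in a single path of $p\le k-1$ points, traversed in opposite directions. For each such $p$ there are $k^2$ matchings, and $\mu$ is one cycle of length $l=2k-2p+1$.
\end{itemize}
Dividing by $2kn^k$, we obtain
\[
\sqrt n\Big(f_2+\frac12\Big)=-\frac k2\sum_{l=3,5,\dots,2k-1}\sqrt l\,\xi_{n,l}+\mathcal{O}_{L^2}(n^{-1/2}).
\]
This identifies $a_2$ and $\gamma_2$. It also shows that
\[
n\operatorname{Var}f_2\to\E\gamma_2^2=\tfrac14k^2(k^2-1),\qquad n\operatorname{Cov}(f_1,f_2)\to\tau.
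\]
Here $\tau=0$ for even $k$ and $\tau=-\frac12k^{3/2}$ for odd $k$, which gives the first identity in \eqref{eq:a34}.

Next, \eqref{eq:orth} implies the identity of formal series
\begin{equation}\label{eq:two}
\log\E\exp\big(nF_\lambda(x)+nF_\lambda(y)\big)=\log\sum_m\frac{\ff{n}{km}}{n^{(k-1)m}}\frac{(xy)^m}{m!}.
\end{equation}
The right-hand side has no terms of degree three, and its term of degree four is $(-\frac12k^2n+\mathcal{O}(1))x^2y^2$. The terms of degree three on the left give
\[
n\E f_3\,(x^3+y^3)+n^2\operatorname{Cov}(f_1,f_2)(x+y)(x^2+y^2)+\tfrac16n^3\E f_1^3\,(x+y)^3=0.
\]
Setting $y=0$ and $y=x$ and eliminating $\E f_1^3$, we get $\E f_3=-\frac23n\operatorname{Cov}(f_1,f_2)$. Setting $y=-x$ in \eqref{eq:two} and comparing the coefficients of $x^4$, we get
\[
2n\E f_4+2n^2\operatorname{Var}f_2=-\tfrac12k^2n+\mathcal{O}(1).
\]
Letting $n\to\infty$ completes the proof.
\end{proof}

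\subsection{Saddle-point analysis}
Since $F(x)=-\frac12x^2+\cdots$, for small $\alpha>0$ the equation $zF'(z)=\alpha$ has a simple root $z_\alpha$ near $i\sqrt\alpha$. This root is a convergent power series in $i\sqrt\alpha$ with real coefficients, and by \eqref{eq:a34},
\begin{equation}\label{eq:z}
\re z_\alpha=\tau\alpha+\mathcal{O}(\alpha^2),\qquad\im z_\alpha=\sqrt\alpha\,(1+\mathcal{O}(\alpha)).
\end{equation}
Put $w_\alpha:=z_\alpha/\sqrt\alpha$, with $w_0:=i$, and define
\begin{equation}\label{eq:Is}
I(\alpha):=-\re F(z_\alpha)+\alpha\log|w_\alpha|+\frac\alpha2+\frac12\int_0^{k\alpha}\log(1-u)\,du,\qquad s(\alpha)^2:=\operatorname{Var}\re\Gamma(z_\alpha).
\end{equation}

Differentiation gives $I'(\alpha)=\log|w_\alpha|+\frac k2\log(1-k\alpha)$. The saddle-point equation gives
\[
\log|w_\alpha|=-\tfrac12\log|1-3a_3z_\alpha-4a_4z_\alpha^2-\cdots|=-\big(2a_4+\tfrac92a_3^2\big)\alpha+\mathcal{O}(\alpha^2).
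\]
Also, by \eqref{eq:z}, the functional $\Gamma\mapsto\alpha^{-1}\re\Gamma(z_\alpha)$ on real power series vanishing at the origin extends continuously in norm to $\alpha=0$, and
\begin{equation}\label{eq:lin}
\alpha^{-1}\re\Gamma(z_\alpha)=\tau\gamma_1-\gamma_2+\mathcal{O}\Big(\alpha\sup_{|x|\le\rho}|\Gamma|\Big).
\end{equation}
Combining these facts with \eqref{eq:a34}, we find
\begin{equation}\label{eq:small}
I(\alpha)=b^2\alpha^2+\mathcal{O}(\alpha^3),\qquad s(\alpha)^2=b^2\alpha^2+\mathcal{O}(\alpha^3).
\end{equation}
We take $\varepsilon$ small enough that both functions are positive on $(0,\varepsilon]$. It will be decreased finitely many times below.

Finally, define the \emph{phase}
\begin{equation}
\Phi:=n\im F_\lambda(z_\alpha)\ \text{ on }\mathcal{B}_n,\qquad\Phi:=0\ \text{ otherwise}.
\end{equation}

\begin{proposition}\label{prop:saddle}
There is a nowhere vanishing function $Y_\alpha(\Gamma)$, continuous in $\alpha\in[0,\varepsilon]$ and $\Gamma$, with $Y_0(\Gamma)=\exp(\Gamma'(0)^2/4)$, such that on $\mathcal{B}_n$,
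\begin{equation}\label{eq:formula}
W=\Big(\frac2{\pi m}\Big)^{1/4}e^{-nI(\alpha)+\sqrt n\re\Gamma_n(z_\alpha)}\Big(\re\big[e^{i(\Phi-m\arg z_\alpha)}Y_\alpha(\Gamma_n)\big]+o(1)\Big).
\end{equation}
The error tends to zero as $m\to\infty$, uniformly for $\alpha\le\varepsilon$ and for $\Gamma_n$ in a bounded set.
\end{proposition}
\begin{proof}
By \eqref{eq:fj}, $Z_\lambda=e^{nF_\lambda}$ holds as an identity of functions on $|x|\le\rho$. Substitute $x=\sqrt\alpha\,w$ and set
\[
\psi_\alpha(w):=\alpha^{-1}F(\sqrt\alpha\,w)-\log w,\qquad\phi(w):=\alpha^{-1/2}\Gamma_n(\sqrt\alpha\,w).
\]
Since $\Gamma_n(0)=0$, the function $\phi$ is bounded on $|w|\le2$ in terms of $\sup|\Gamma_n|$. Because $Z_\lambda$ is real, Cauchy's formula becomes
\[
\alpha^{m/2}[x^m]Z_\lambda=\frac1\pi\re\int_0^\pi e^{m\psi_\alpha(w)+\sqrt m\,\phi(w)}\,d\theta,\qquad w=|w_\alpha|e^{i\theta}.
\]

On this semicircle, $\re\psi_\alpha$ is within $\mathcal{O}(\sqrt\alpha)$ of $-\frac12\cos2\theta$ in the $C^2$ norm, and it is stationary at $\theta_\alpha:=\arg w_\alpha$. For small $\varepsilon$ it follows that
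\begin{equation}\label{eq:max}
\re\big(\psi_\alpha(w)-\psi_\alpha(w_\alpha)\big)\le-c(\theta-\theta_\alpha)^2,\qquad0\le\theta\le\pi.
\end{equation}
Put $B_\alpha:=w_\alpha^2\psi_\alpha''(w_\alpha)=2+\mathcal{O}(\sqrt\alpha)$ and $\beta:=w_\alpha\Gamma_n'(z_\alpha)$, and write $\theta=\theta_\alpha+y/\sqrt m$. After division by its value at $w_\alpha$, the integrand differs from $\exp(-\frac12B_\alpha y^2+i\beta y)$ by $o(1)$, locally uniformly in $y$. By \eqref{eq:max} it is dominated by $\exp(-cy^2+\mathcal{O}(|y|))$. The integral therefore equals
\[
e^{m\psi_\alpha(w_\alpha)+\sqrt n\,\Gamma_n(z_\alpha)}\Big(\frac{2\pi}{mB_\alpha}\Big)^{1/2}\big(e^{-\beta^2/(2B_\alpha)}+o(1)\big).
\]

By Stirling's formula, the prefactor in \eqref{eq:extract} is
\begin{equation}\label{eq:stirling}
\big(2\pi m(1-k\alpha)\big)^{1/4}\alpha^{m/2}\exp\Big(-\frac m2-\frac n2\int_0^{k\alpha}\log(1-u)\,du\Big)(1+o(1)).
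\end{equation}
Multiplying out gives \eqref{eq:formula} with
\[
Y_\alpha(\Gamma):=(1-k\alpha)^{1/4}\Big(\frac2{B_\alpha}\Big)^{1/2}\exp\Big(-\frac{w_\alpha^2\,\Gamma'(z_\alpha)^2}{2B_\alpha}\Big).\qedhere
\]
\end{proof}

\subsection{Equidistribution of the phase}\label{sec:phase}
\begin{proposition}\label{prop:phase}
Let $m\to\infty$ with $\alpha\le\varepsilon$, and let $\theta_n$ be any deterministic real numbers. Then
\[
(\Gamma_n,\ \Phi+\theta_n\bmod2\pi)\Longrightarrow(\Gamma,\Theta),
\]
where $\Theta$ is uniform on the circle and independent of $\Gamma$.
\end{proposition}
\begin{proof}
By the proof of Proposition~\ref{prop:clt}, $\Gamma_n$ is approximated in probability by linear functions of finitely many $\xi_{n,l}$. It therefore suffices to show that $\E\Psi\to0$ for
\[
\Psi:=e^{iq\Phi}\varphi(\xi_{n,2},\dots,\xi_{n,L}),
\]
where $q\ne0$ is an integer and $\varphi$ is bounded and Lipschitz. Passing to a subsequence, we may assume that $\alpha\to\alpha_*\in[0,\varepsilon]$.

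\subsubsection*{An exchangeable pair}
Remove a box from $\lambda$ to obtain $\nu$, and then add a box to $\nu$ to obtain $\lambda'$, using the probabilities of \S\ref{sec:gen}. Then $\nu$ has the Plancherel distribution, and $\lambda,\lambda'$ are independent and identically distributed given $\nu$. A prime will denote evaluation at $\lambda'$. All variables below are polynomially bounded in $n$, so by \eqref{eq:B} we may ignore the event that $\lambda$ or $\lambda'$ lies outside $\mathcal{Y}_D$. Off this event, the argument for \eqref{eq:diff} gives $\xi_{n,l}'-\xi_{n,l}=\mathcal{O}(n^{-1/2})$ for fixed $l$.

The formulae for restricted and induced characters give $\E[\xi_{n,k}'\mid\lambda]=(1-k/n)\xi_{n,k}$. Put
\[
\delta:=\sqrt n\,(\xi_{n,k}'-\xi_{n,k})=n(f_1'-f_1).
\]
Exchangeability then yields
\begin{equation}\label{eq:ibp}
\E\delta^2\to2k,\qquad\E[\delta(\Psi'-\Psi)]=\frac{2k}{\sqrt n}\E[\xi_{n,k}\Psi]=\mathcal{O}(n^{-1/2}).
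\end{equation}

Let $u\sqrt n$ and $v\sqrt n$ be the contents of the removed box and the added box. Since $r_l\to0$ in probability for $l\ge3$, the rescaled transition measures of $\lambda$ and $\nu$ tend to the semicircle law on $[-2,2]$. The Cauchy transform $G$ of that law satisfies $z-1/G=G$, so the law of the removed content has the same limit. Consequently the conditional law of $(u,v)$ given $\lambda$ converges in probability to the product of two semicircle laws.

\subsubsection*{The increments}
By \eqref{eq:P} and \S\ref{sec:gen}, each $f_j$ is a fixed polynomial in $n^{-1/2}$ and the variables $t_i:=n^{-1-i/2}T_i$. The $t_i$ converge in probability to constants, and $n(t_i'-t_i)=v^i-u^i$. Hence there are real polynomials $H_j$ with $H_j(0)=0$ such that
\begin{equation}\label{eq:H}
n(f_j'-f_j)-\big(H_j(v)-H_j(u)\big)\to0\quad\text{in probability}.
\end{equation}
The semicircle law has support $[-2,2]$, so \eqref{eq:fj} forces $|H_j|\le C^j$ on that interval. By \eqref{eq:ibp}, $H_1(v)-H_1(u)$ has second moment $2k$ under the limiting law. In particular $H_1$ is not constant.

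\subsubsection*{The case $\alpha_*>0$}
The function $h:=\sum_j\im(z_{\alpha_*}^j)H_j$ is continuous on $[-2,2]$, and it equals $\sqrt{\alpha_*}\,(H_1+\mathcal{O}(\sqrt{\alpha_*}))$ there. It is therefore not constant if $\varepsilon$ is small. Extend it to $\mathbb{R}$ as a bounded continuous function. By \eqref{eq:fj} and \eqref{eq:H}, $\Phi'-\Phi-(h(v)-h(u))\to0$ in probability. Thus
\[
\E\Psi=\E\Psi'=\E\big[\Psi\,e^{iq(h(v)-h(u))}\big]+o(1)=|\varrho_q|^2\,\E\Psi+o(1),
\]
where $\varrho_q$ is the integral of $e^{iqh}$ against the semicircle law. Since $h$ is continuous and not constant, $|\varrho_q|<1$. Hence $\E\Psi\to0$.

\subsubsection*{The case $\alpha_*=0$}
By \eqref{eq:fj} and \eqref{eq:z}, $\delta$ is bounded and $\Phi'-\Phi=\sqrt\alpha\,\delta+\mathcal{O}(\alpha)$. Therefore
\[
\Psi'-\Psi=iq\sqrt\alpha\,\delta\,\Psi+\mathcal{O}(\alpha+n^{-1/2}).
\]
Multiply by $\delta$, take expectations, and compare with \eqref{eq:ibp}. This gives
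\[
\E[\delta^2\Psi]=\mathcal{O}(\sqrt\alpha+m^{-1/2})\to0.
\]
By \eqref{eq:H}, $\E[\delta^2\Psi]=2k\,\E\Psi+o(1)$. Hence $\E\Psi\to0$ in this case as well.
\end{proof}

\subsection{Limit laws for the characters}\label{sec:laws}
Recall $b$ from \eqref{eq:b}, and $I$ and $s$ from \eqref{eq:Is} and \eqref{eq:small}.

\begin{theorem}\label{thm:main}
For each $k\ge2$ there is $\varepsilon>0$ with the following property. Let $n\to\infty$ and $m\to\infty$ with $\alpha=m/n\le\varepsilon$, and let $\lambda$ have the Plancherel distribution. Then $\mathbb{P}(W=0)\to0$, and the following limits hold.
\begin{enumerate}
\item If $m/\sqrt n\to t\in[0,\infty)$, then
\begin{equation}
\Big(\frac{\pi m}2\Big)^{1/4}W\Longrightarrow\exp\Big(\frac{\xi^2}4+bt\eta-b^2t^2\Big)\cos\Theta.
\end{equation}
\item If $m/\sqrt n\to\infty$, then
\begin{equation}
\bigg(\frac{\log|W|+nI(\alpha)+\frac14\log m}{\sqrt n\,s(\alpha)},\ \operatorname{sgn}W\bigg)\Longrightarrow(\eta,\ \operatorname{sgn}\cos\Theta).
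\end{equation}
\end{enumerate}
Here $\xi$ and $\eta$ are standard Gaussians, $\Theta$ is uniform on $[0,2\pi)$, and the three are independent.
\end{theorem}
\begin{proof}
We may assume that $\alpha\to\alpha_*$. Let $X_n$ be the last factor in \eqref{eq:formula}. By \eqref{eq:B} and Propositions~\ref{prop:clt}, \ref{prop:saddle}, and \ref{prop:phase},
\begin{equation}\label{eq:joint}
(\Gamma_n,X_n)\Longrightarrow\big(\Gamma,\ |Y_{\alpha_*}(\Gamma)|\cos\Theta\big),
\end{equation}
with $\Theta$ uniform and independent of $\Gamma$. The second component of the limit is almost surely nonzero. Hence $\mathbb{P}(W=0)\to0$, and $\log|X_n|$ is tight.

In case (1) we have $\alpha_*=0$, so $Y_0(\Gamma)=e^{\gamma_1^2/4}$. By \eqref{eq:small}, $nI(\alpha)\to b^2t^2$. By \eqref{eq:lin}, $\sqrt n\re\Gamma_n(z_\alpha)\Rightarrow t(\tau\gamma_1-\gamma_2)$, jointly with \eqref{eq:joint}. The Gaussian variable $\tau\gamma_1-\gamma_2$ is uncorrelated with $\gamma_1$, and it has variance $b^2$ by \eqref{eq:a34}. Now apply \eqref{eq:formula}.

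In case (2) we have $\sqrt n\,s(\alpha)\ge cm/\sqrt n\to\infty$. Taking logarithms in \eqref{eq:formula} shows that the first component differs from $\re\Gamma_n(z_\alpha)/s(\alpha)$ by a term tending to zero in probability. By \eqref{eq:lin} and \eqref{eq:small}, this ratio converges in law to a standard Gaussian that is a function of $\Gamma$, including when $\alpha_*=0$. Finally $\operatorname{sgn}W=\operatorname{sgn}X_n$, so \eqref{eq:joint} completes the proof.
\end{proof}

The upper bound contained in the theorem does not require randomness. We say that a sequence of diagrams \emph{approaches the typical shape} if its rescaled transition measures tend to the semicircle law.

\begin{corollary}\label{cor:det}
Let $\lambda=\lambda^{(n)}$ have at most $3\sqrt n$ rows and columns and approach the typical shape, and let $m/n\to\alpha\in(0,\varepsilon]$. Then
\begin{equation}
|\widehat\chi^\lambda(\mathcal{C})|\le|\mathcal{C}|^{-1/2}e^{-nI(\alpha)+o(n)},\qquad I(\alpha)>0.
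\end{equation}
For Plancherel-random $\lambda$, the quantity $n^{-1}\log|W|$ converges in probability to $-I(\alpha)$, so the exponent cannot be improved.
\end{corollary}
\begin{proof}
The hypothesis gives $r_l\to0$ for $l\ge3$, and so $f_j\to a_j$ for each $j$ by \eqref{eq:P}. By \eqref{eq:fj}, $F_\lambda\to F$ uniformly on $|x|\le\rho$. By \eqref{eq:max}, the maximum of $\re F$ on the circle $|x|=|z_\alpha|$ is attained at $z_\alpha$. Cauchy's estimate on that circle, together with \eqref{eq:extract} and \eqref{eq:stirling}, gives the bound. The last assertion follows from case (2) of Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Counting Transitive Factorizations}\label{app}

Here we prove \eqref{eq:count}, with constants that do not depend on the cycle length. A transitive pair $(\sigma_1,\sigma_2)$ in $S_\ell$ is the same thing as a connected bicolored map on an oriented surface with $\ell$ labelled edges. Its vertices are the cycles of $\sigma_1$ and $\sigma_2$, and its faces are the cycles of $\sigma_1\sigma_2$. Euler's formula identifies $g$ with the genus of the surface. Since $V\ge2$ and $j\ge1$, we have $2g<\ell$.

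Root the map at the $\sigma_1$-end of the edge labelled $1$. The root determines the coloring, and each rooted map has $(\ell-1)!$ labellings. The class of $\pi$ has $\ell!/(k^jj!)$ elements. If $M_g$ is the number of rooted bipartite maps of genus $g$ with $\ell$ edges, then
\begin{equation}
N_{j,g}\le\frac{k^jj!}{\ell}M_g\le\frac{2^\ell j!}{\ell}M_g.
\end{equation}
So it suffices to show that $M_g\le81^\ell(2g)^{2g}$. We use the standard decomposition into a tree and a dual tree.

Delete the edges dual to a spanning tree of the dual map. This leaves a map of the same genus with a single face, in which the deleted edges are noncrossing chords. Walk around this face from the root, meeting each of the $2\ell$ half-edges once. Record whether it is retained, opens a chord, or closes a chord. The resulting word, for which there are at most $9^\ell$ choices, recovers the original map from the one-face map.

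Next choose a spanning tree of the one-face map. Exactly $2g$ edges lie outside it. Walk around the tree, recording whether each half-edge opens a tree edge, closes a tree edge, or lies outside the tree. The length of this second word is determined by the first word, so there are again at most $9^\ell$ choices. Together with a pairing of the $4g$ half-edges outside the tree, it determines the one-face map. There are $(4g-1)!!$ pairings, and $(4g-1)!!\le(2g)^{2g}$ by the inequality of arithmetic and geometric means. This proves \eqref{eq:count}.

\end{document}
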